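\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eqA}{\mathscr{A}}
\newcommand{\Alt}{\textnormal{Alt}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{oproblem}[theorem]{Open Problem}

\begin{document}

\title[The image Milnor number by counting simplices]
{The image Milnor number and excellent unfoldings by counting simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
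\subjclass[2020]{Primary 58K15; Secondary 58K40, 58K65}
\keywords{Image Milnor number, multiple point spaces, excellent unfoldings}

\begin{abstract}
Giménez Conejero expressed the image Milnor number $\mu_I$ of an $\eqA$-finite corank one germ $(\CC^n,S)\to(\CC^p,0)$, $n<p$, through Milnor numbers of isolated complete intersection singularities. We prove this formula by counting simplices, with neither spectral sequences nor characters. Comparing its terms along a family then gives a short proof of his modified version of Houston's conjecture on excellent unfoldings. That statement needs two further conditions. We show that they are necessary and sufficient, and that each of them can fail.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\CC^n,S)\to(\CC^p,0)$, $n<p$, be an $\eqA$-finite map germ of corank at most one. The sum of the reduced Betti numbers of the image of a stable perturbation $f_s$ is the \emph{image Milnor number} $\mu_I(f)$, see \cite{Mond,Houston}. The main theorem of Giménez Conejero's paper \cite[Theorem 5.4]{GC} writes $\mu_I(f)$ in terms of Milnor numbers of \textsc{icis} (isolated complete intersection singularities), namely the multiple point spaces $D^k(f)$ and their fixed loci under permutations. The principal application in that paper is a modified form of Houston's conjecture on excellent unfoldings \cite[Theorem 6.4]{GC}. We give short proofs of the formula, in full generality, and of the application, with a correction that it turns out to need.

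The general theory of map germs is taken from \cite{MNB}. Beyond it we use the Marar--Mond criterion, the classical topology of \textsc{icis} and Hardt's triangulation theorem, each stated below. No result of \cite{GC} is assumed.

\medskip
The existing proof of the formula has two steps. The Image-Computing Spectral Sequence of the pair formed by a versal unfolding and $f_s$ reduces $\mu_I$ to alternating homology. This homology is then computed with the Lefschetz formula and the orthogonality of characters. Both steps are already present in Houston's work \cite[Section 3]{Houston}, which follows Goryunov and Mond \cite{GM} and Wall \cite{Wall}. Earlier, Marar \cite{Marar} had found the Euler characteristic of $\im f_s$ for mono-germs by a combinatorial argument.

In Section~\ref{sec:chains} we replace the two steps by one elementary proposition on simplicial maps. Its double complex is the one behind the spectral sequence \cite{Goryunov,CM}, and its comparison of degrees is the reason for the collapse in \cite{GM}, but we only need long exact sequences. Section~\ref{sec:mps} recalls the multiple point spaces. In Section~\ref{sec:formula} we obtain the formula (Theorem~\ref{thm:formula}) and show that, apart from a binomial term, it is a sum of positive contributions from the singular points of these spaces.

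Section~\ref{sec:houston} treats families. In \cite{GC} this requires conservation principles for isotypical Milnor numbers and for $\mu_I$, the spectral sequence of an unstable perturbation, and a theorem of Houston to pass from good to excellent unfoldings. We use none of these: no contribution to the formula can increase, so all of them are constant if $\mu_I$ is. The hypotheses of \cite[Theorem 6.4]{GC} then give stability away from the origin, as asserted there. They do not always give excellence (Examples~\ref{ex:a} and~\ref{ex:b}), so that theorem cannot be proved as stated. Theorem~\ref{thm:houston} says exactly what has to be added.

\section{Alternating chains and complete intersections}\label{sec:chains}

\subsection{Simplicial maps}
Chains and homology have rational coefficients. We write $\tilde\beta_i$ for the reduced Betti numbers and $\tilde\chi=\chi-1$, so that $\tilde\chi(\varnothing)=-1$. The \emph{alternating part} of a representation of the symmetric group $\Sigma_k$ is the subspace on which each $\sigma$ acts by $\sgn\sigma$. Taking it is an exact operation.

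Let $\Sigma_v\subseteq\Sigma_k$ be the stabiliser of a $k$-tuple $v$. It is trivial if the entries of $v$ are distinct, and it contains a transposition otherwise. Hence
\begin{equation}\label{eq:sign}
\sum_{\sigma\in\Sigma_v}\sgn\sigma=
\begin{cases}1&\text{if the entries of $v$ are distinct,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\varphi:U\to Y$ be a surjective simplicial map of finite complexes, with finite fibers. Its $k$-fold fiber product is triangulated by the tuples $(\tau_1,\dots,\tau_k)$ of simplices with a common image. An interior point of such a simplex has the same stabiliser as the tuple. So the closure $M_k$ of the set of points with distinct entries is a subcomplex, and so is each fixed set $M_k^\sigma$.

Suppose that $U$ is a disjoint union of subcomplexes indexed by a finite set $S$. Then $M_k$ is a disjoint union of subcomplexes $M_z$, $z\in S^k$.

\begin{proposition}\label{prop:count}
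Let $d_1>\dots>d_\kappa\geq0$ be integers, and assume that $M_k=\varnothing$ for $k>\kappa$. For $k\leq\kappa$, assume that $Z_k=\{z\in S^k:M_z\neq\varnothing\}$ contains all tuples with distinct entries, and that each $M_z$, $z\in Z_k$, has reduced homology only in degree $d_k$. Then
\[
\sum_i\tilde\beta_i(Y)\,T^i=\sum_{k=1}^{\kappa}\mu_k\,T^{d_k+k-1}+\binom{|S|-1}{\kappa}T^{\kappa-1},
\]
where
\[
\mu_k=\frac{(-1)^{d_k}}{k!}\sum_{z\in Z_k}\sum_{\sigma\in\Sigma_z}\sgn(\sigma)\,\tilde\chi(M_z^\sigma).
\]
\end{proposition}

\begin{proof}
Orient each simplex $\tau$ of $Y$, and let $E_\tau$ be the vector space spanned by the simplices of $U$ over $\tau$, oriented like $\tau$. The complex of alternating chains of $M_k$ is
\[
A_k=\bigoplus_\tau\Lambda^kE_\tau ,
\]
with $\Lambda^kE_\tau$ in degree $\dim\tau$. The maps
\[
\delta(\tau_1\wedge\dots\wedge\tau_k)=\sum_i(-1)^{i-1}\tau_1\wedge\dots\wedge\widehat{\tau_i}\wedge\dots\wedge\tau_k
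\]
commute with the simplicial boundary. Let $A=\bigoplus_{k\geq1}A_k$ be the total complex, in which $A_k$ is shifted up by $k-1$. For fixed $\tau$, the complex $(\Lambda^{\geq1}E_\tau,\delta)$ is the chain complex of a full simplex, so it has the homology of a point. By induction on the skeleta of $Y$, the map from $A$ to the chains of $Y$, given by $\varphi$ on $A_1$ and by zero elsewhere, induces $H_*(A)\cong H_*(Y)$.

Let $N=\bigoplus_{k=1}^\kappa\Lambda^k\QQ^S$ be the chain complex of the $(\kappa-1)$-skeleton of the simplex with vertex set $S$. Its reduced homology has rank $\binom{|S|-1}{\kappa}$ and lies in degree $\kappa-1$. By hypothesis, $\Lambda^k\QQ^S$ is the alternating part of $\QQ^{Z_k}$. Sending each vertex of $M_z$ to $z$, and higher simplices to zero, therefore gives a surjection of complexes $A\to N$. Its kernel is $\bigoplus_kK_k$, where $K_k\subseteq A_k$ is the alternating part of the sum of the reduced chain complexes of the $M_z$. Thus $K_k$ has homology only in degree $d_k$.

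A basis of $A_k$ is indexed by the free orbits of simplices of $M_k$, and a basis of $\Lambda^k\QQ^S$ by the free orbits in $Z_k$. Counting both with \eqref{eq:sign},
\[
k!\,\chi(K_k)=\sum_{\sigma\in\Sigma_k}\sgn(\sigma)\big(\chi(M_k^\sigma)-|Z_k^\sigma|\big)=(-1)^{d_k}k!\,\mu_k .
\]
So the homology of $K_k$ has rank $\mu_k$. After the shift it lies in degree $e_k=d_k+k-1$, and $e_1\geq\dots\geq e_\kappa\geq\kappa-1$.

Finally, $A$ is built by successive extensions from $K_1,\dots,K_\kappa,N$, in this order. After $j\leq\kappa$ steps, the subcomplex obtained has homology in degrees $\geq e_j$, and the next quotient has homology in degrees $\leq e_j$. The connecting homomorphism lowers the degree, so it is zero. Hence $H_*(A)$ is the direct sum of the homologies of these pieces.
\end{proof}

\subsection{Isolated complete intersection singularities}
Let $(X,z)$ be an \textsc{icis} of dimension $d\geq0$, possibly smooth, and let $X_t$ be a small deformation of it inside a Milnor neighbourhood. Then $X_t$ is non-empty and has the homotopy type of a wedge of $d$-spheres. If $X_t$ is smooth it is the Milnor fiber, and the number of spheres is $\mu(X,z)$ (see \cite{Hamm} and \cite[Chapters 2 and 5]{Looijenga}). Moreover, $\mu(X,z)=0$ exactly when $X$ is smooth \cite{LS}.

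Smoothing the singular points of $X_t$ and comparing Euler characteristics gives the well-known equality
\begin{equation}\label{eq:icis}
\mu(X,z)=\tilde\beta_d(X_t)+\sum_{x\in X_t}\mu(X_t,x).
\end{equation}
In particular, if $\mu(X,z)=0$, or if $z\in X_t$ and $\mu(X_t,z)=\mu(X,z)$, then $X_t$ is contractible and smooth away from $z$.

\begin{lemma}\label{lem:average}
Let $\sigma$ be a linear automorphism of finite order of a vector space $V$, and let $g$ be a $\sigma$-invariant holomorphic map defined near $v\in V^\sigma$. Then $g$ is a submersion at $v$ if, and only if, $g|_{V^\sigma}$ is.
\end{lemma}

\begin{proof}
The differential $dg_v$ takes the same value on a vector and on its average over the powers of $\sigma$. So $dg_v(V)=dg_v(V^\sigma)$.
\end{proof}

\section{Multiple point spaces}\label{sec:mps}

From now on $f:(\CC^n,S)\to(\CC^p,0)$, $0<n<p$, is $\eqA$-finite of corank at most one. We put
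\[
d_k=p-k(p-n),\qquad\kappa=\left\lfloor\frac{p}{p-n}\right\rfloor,
\]
so that $d_k\geq0$ means $k\leq\kappa$. If $\sigma\in\Sigma_k$ has $j$ cycles, fixed points included, we put $d_k^\sigma=d_k-k+j$. Then $\sgn\sigma=(-1)^{k-j}=(-1)^{d_k-d_k^\sigma}$.

Let $f_t$ be a small deformation of $f$, taken over a closed Milnor ball in $\CC^p$. After a generic linear change in $\CC^p$, the first $n-1$ components of $f_t$ are part of a coordinate system at every point of $S$. So we may regard $S$ as a subset of $\{0\}\times\CC\subseteq\CC^{n-1}\times\CC$ and write $f_t(x,y)=(x,h_t(x,y))$. The \emph{multiplicity} of $f_t$ at $(x,y)$ is the order of $h_t(x,\cdot)-h_t(x,y)$ at $y$. The multiplicity of a multi-germ is the sum over its branches.

Take the Hermite interpolation polynomial of $h_t(x,\cdot)$, of degree less than $k$, at nodes $y_1,\dots,y_k$ near $S$. Its non-constant coefficients form a $\Sigma_k$-invariant holomorphic map
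\[
g_t^k:(V,S^k)\longrightarrow\CC^{(k-1)(p-n+1)},\qquad V=\CC^{n-1}\times\CC^k .
\]
The \emph{multiple point space} $D^k(f_t)$ is the zero space of $g_t^k$, and $D^k(f_t)^\sigma$ is that of $g_t^k|_{V^\sigma}$ (see \cite{MM} and \cite[Section 9.5]{MNB}). The number of variables minus the number of equations is $d_k$ and $d_k^\sigma$, respectively.

Thus a point of $D^k(f_t)$ is a $k$-tuple of points with a common image, in which no point occurs more often than its multiplicity. We call it \emph{regular} if $g_t^k$ is a submersion there, and \emph{singular} otherwise. In Newton's basis the equations become divided differences, and those of $D^{k-1}$ are among those of $D^k$. So subtuples of regular tuples are regular.

\begin{theorem}[Marar--Mond criterion, {\cite[Theorem 2.14]{MM}, \cite[Theorem 2.4]{Houston}}]\label{thm:MM}
A finite multi-germ of corank at most one, with $n<p$, is stable if, and only if, all points of all its multiple point spaces are regular.
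\end{theorem}

By the Mather--Gaffney criterion, $f$ is stable away from the origin. Hence $D^k(f)$ is regular outside the finite set
\[
Z_k=D^k(f)\cap S^k,
\]
which contains all tuples in $S^k$ with distinct entries. The space $D^k(f_t)$ is the disjoint union of its parts near the points $z\in Z_k$, which we denote by $D_z(f_t)$.

Let $f_s$ be a stable perturbation, $z\in Z_k$ and $\sigma\in\Sigma_z$. By Lemma~\ref{lem:average} and Theorem~\ref{thm:MM}, the equations of $D_z(f)^\sigma$ are submersive at all its points other than $z$, and those of $D_z(f_s)^\sigma$ are submersive at all its points. This leaves two cases.
\begin{enumerate}[(D1)]
\item If $d_k^\sigma\geq0$, then $D_z(f)^\sigma$ is an \textsc{icis} of dimension $d_k^\sigma$ with Milnor fiber $D_z(f_s)^\sigma$. Its Milnor number $\mu_z^\sigma$ vanishes if, and only if, $z$ is regular.
\item If $d_k^\sigma<0$, then $D_z(f)^\sigma=\{z\}$ as a set, $D_z(f_s)^\sigma=\varnothing$, and $z$ is singular.
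\end{enumerate}
In particular, the tuples with distinct entries are dense in $D^k(f_s)$.

We write $s(f)=|S|$, and $d(f)$ for the largest $k$ with $D^k(f_s)\neq\varnothing$. Since Milnor fibers are non-empty,
\begin{equation}\label{eq:d}
\min\{s(f),\kappa\}\leq d(f)\leq\kappa,\qquad Z_k=\varnothing\ \text{ for } d(f)<k\leq\kappa .
\end{equation}

\section{Homology of stable perturbations}\label{sec:formula}

The Milnor number of a germ at several points is understood to be the sum over those points.

\begin{theorem}[{\cite[Theorem 5.4]{GC}}]\label{thm:formula}
For every $\eqA$-finite germ $f:(\CC^n,S)\to(\CC^p,0)$ of corank at most one, $n<p$,
\[
\mu_I(f)=\sum_{k=2}^{d(f)}\frac1{k!}\Bigg(\sum_{d_k^\sigma\geq0}\mu\big(D^k(f)^\sigma\big)-\sum_{d_k^\sigma<0}(-1)^{d_k^\sigma}\beta_0\big(D^k(f)^\sigma\big)\Bigg)+\binom{s(f)-1}{d(f)},
\]
where $\sigma$ runs through $\Sigma_k$. The $k$-th summand contributes to the reduced homology of $\im f_s$ in degree $d_k+k-1$, and the binomial term in degree $\kappa-1$.
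\end{theorem}

\begin{proof}
By Hardt's theorem \cite{Hardt}, a continuous subanalytic map with finite fibers between compact subanalytic sets is simplicial for suitable triangulations. By (D1) and (D2), Proposition~\ref{prop:count} then applies to $f_s$, with $Y=\im f_s$ and $M_z=D_z(f_s)$. The term
\[
(-1)^{d_k}\sgn(\sigma)\,\tilde\chi(M_z^\sigma)=(-1)^{d_k^\sigma}\tilde\chi(M_z^\sigma)
\]
equals $\mu_z^\sigma$ in case (D1) and $-(-1)^{d_k^\sigma}$ in case (D2). Therefore
\begin{equation}\label{eq:weights}
\mu_I(f)=\sum_{k=1}^{\kappa}\frac1{k!}\sum_{z\in Z_k}w(z)+\binom{s(f)-1}{\kappa},
\end{equation}
where the \emph{weight} of $z$ is
\[
w(z)=\sum_{\sigma\in\Sigma_z,\ d_k^\sigma\geq0}\mu_z^\sigma-\sum_{\sigma\in\Sigma_z,\ d_k^\sigma<0}(-1)^{d_k^\sigma}.
\]
The term $k=1$ vanishes because the source is smooth. By \eqref{eq:d} we may replace $\kappa$ with $d(f)$; if they differ, then $s(f)\leq d(f)$ and both binomial numbers are zero. It only remains to exchange the sums over $z$ and $\sigma$.
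\end{proof}

The weights detect singular points. The rearrangement in the next proof comes from \cite[Theorem 4.7]{GC}.

\begin{lemma}\label{lem:positive}
Let $z\in Z_k$, $k\leq\kappa$. Then $w(z)=0$ if $z$ is regular, and $w(z)>0$ if $z$ is singular.
\end{lemma}

\begin{proof}
If $z$ is regular, or has distinct entries, this is immediate from (D1) and (D2). Otherwise \eqref{eq:sign} gives $\sum_{\sigma\in\Sigma_z}(-1)^{d_k^\sigma}=0$, so
\[
w(z)=\sum_{\sigma\in\Sigma_z,\ d_k^\sigma\geq0}\big(\mu_z^\sigma+(-1)^{d_k^\sigma}\big).
\]
No term is negative, because $\mu_z^\sigma\geq1$. The identity gives a positive term if $d_k$ is even, and a transposition does if $d_k$ is odd.
\end{proof}

Following \cite{GC}, an unstable germ is \emph{strongly contractible} if $s(f)\leq d(f)$ and $D^k(f)$ has no singular point for $k\leq\kappa$. By \eqref{eq:d}, the first condition is equivalent to $s(f)\leq\kappa$. So \eqref{eq:weights} and the lemma have the following consequence.

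\begin{corollary}[cf.\ {\cite[Theorems 4.8 and 5.6]{GC}}]
The $k$-th summand in Theorem~\ref{thm:formula} is positive exactly when $D^k(f)$ is singular. The germs with $\mu_I=0$ are exactly the stable and the strongly contractible ones.
\end{corollary}

\section{Excellent unfoldings}\label{sec:houston}

Let $F(x,t)=(f_t(x),t)$ be a one-parameter unfolding of $f$ with $f_t(S)=\{0\}$, and let $\widetilde{f_t}$ be the germ of $f_t$ at $S$. All statements refer to small $t$.

A stable branch of multiplicity $r$ has isosingular locus of codimension $r(p-n+1)-1$ in $\CC^p$, and in a stable multi-germ these loci meet in general position \cite{MNB}. So the isosingular locus of a stable germ of multiplicity $k$ with $j$ branches has dimension
\begin{equation}\label{eq:iso}
d_k-k+j\geq0 .
\end{equation}
The germ is \emph{$0$-stable} if this dimension is zero.

\begin{definition}[{\cite{Gaffney}, \cite[Definition 6.1]{GC}}]
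The unfolding $F$ is \emph{good} if it has a finite representative for which $f_t^{-1}(0)=S$ and $f_t$ is stable away from the origin. It is \emph{excellent} if, moreover, $f_t$ has no $0$-stable singularity away from the origin.
\end{definition}

Let $\mathcal F$ be a stable unfolding of $f$ containing $F$. We take the usual representative, for which $D^k(\mathcal F)$ has one contractible component around each point of $Z_k$.

\begin{definition}[{\cite[Definition 5.8]{GC}}]
The map $f_t$ has \emph{unexpected homology} if the alternating part $H_1^\Alt\big(D^k(\mathcal F),D^k(f_t)\big)$ vanishes for all $k\leq\kappa$ and is non-zero for some $k>\kappa$.
\end{definition}

Houston conjectured that $F$ is excellent whenever $\mu_I(\widetilde{f_t})$ is constant \cite[Conjecture 6.2]{Houston}. This is asserted in \cite[Theorem 6.4]{GC} provided that $f_t$ has no strongly contractible instability and no unexpected homology. The two conditions missing from that statement are:
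\begin{enumerate}[(a)]
\item $f_t^{-1}(0)=S$;
\item if the germ of $f$ at a subset $S'\subseteq S$ is $0$-stable, then the multiplicities of $f_t$ at the points of $S'$ do not depend on $t$.
\end{enumerate}
Both hold if the multiplicity of $\widetilde{f_t}$ is constant. Indeed, the multiplicity $r$ at each $a\in S$ is then constant by semicontinuity, which gives (b). Some component of $h_0(0,\cdot)$ has order $r$ at $a$. By Rouché's theorem the same component of $h_t(0,\cdot)$ has no other zero nearby, which gives (a).

Arguments by semicontinuity of the Milnor numbers of multiple point spaces go back to Houston \cite{Houston}; see also \cite[Theorem 4.9]{GC}. We apply one to each weight separately.

\begin{lemma}\label{lem:family}
Assume that $\mu_I(\widetilde{f_t})$ is constant, and let $z\in Z_k$ with $k\leq\kappa$.
\begin{enumerate}[(i)]
\item If $z$ is a singular point of $D^k(f)$, then $z\in D^k(f_t)$.
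\item If $\sigma\in\Sigma_z$ and $d_k^\sigma\geq0$, then $D_z(f_t)^\sigma$ is contractible, and its points other than $z$ are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_t(z)$ be the weight of $z$ for $\widetilde{f_t}$, with $w_t(z)=0$ if $z\notin D^k(f_t)$. Then $w_t(z)\leq w(z)$. This follows from Lemma~\ref{lem:positive} if $z\notin D^k(f_t)$, and otherwise from \eqref{eq:icis} applied to each $\mu_z^\sigma$. The binomial term in \eqref{eq:weights} is the same for $f$ and $\widetilde{f_t}$, so all these inequalities are equalities.

Hence a singular $z$, having positive weight, stays in $D^k(f_t)$ and keeps all its Milnor numbers $\mu_z^\sigma$. For a regular $z$ these numbers are zero. In both cases (ii) follows from \eqref{eq:icis} and Lemma~\ref{lem:average}.
\end{proof}

\begin{lemma}\label{lem:zero}
If $\mu_I(\widetilde{f_t})$ is constant and \textup{(b)} holds, then $f_t$ has no $0$-stable singularity away from the origin.
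\end{lemma}

\begin{proof}
Suppose that there is one, and list its source points with their multiplicities. By \eqref{eq:iso}, this gives a point $v\in D_z(f_t)^\sigma$ with $z\in Z_k$, $\sigma\in\Sigma_z$, $d_k^\sigma=0$ and $v\neq z$. By Lemma~\ref{lem:family}(ii), $v$ is the only point of this zero-dimensional space. So $z\notin D^k(f_t)$, and $z$ is a regular point of $D^k(f)$ by Lemma~\ref{lem:family}(i). Thus $g_0^k|_{V^\sigma}$ is a local isomorphism at $z$.

Let $S'$ be the set of entries of $z$. Suppose that some $a\in S'$ occurs in $z$ less often than the multiplicity of $f$ at $a$. Moving all the nodes at $a$ to $a+\varepsilon$, with $x=0$, then changes the interpolation data by $O(\varepsilon^2)$. This gives a non-zero vector of $V^\sigma$ in the kernel of $dg_0^k$, which is impossible. Hence $z$ lists the points of $S'$ with their full multiplicities.

All subtuples of $z$ are regular, so the germ of $f$ at $S'$ is stable. It is $0$-stable because $d_k-k+|S'|\leq d_k^\sigma=0$. Now (b) gives $z\in D^k(f_t)$, a contradiction.
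\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 6.4]{GC}}]\label{thm:houston}
Suppose that $\mu_I(\widetilde{f_t})$ is constant, that no instability of $f_t$ is strongly contractible, and that $f_t$ has no unexpected homology. Then $f_t$ is stable away from the origin, and $F$ is excellent if, and only if, \textup{(a)} and \textup{(b)} hold.
\end{theorem}

\begin{proof}
Suppose that $f_t$ is unstable over $u\neq0$. By Lemma~\ref{lem:family}(ii), the points of $D^k(f_t)$ over $u$ are regular for $k\leq\kappa$. Since the instability is not strongly contractible, it has more than $\kappa$ branches. Choose a tuple $v$ of $\kappa+1$ distinct preimages of $u$, say $v\in D_z(f_t)$, and consider the alternating $0$-cycle
\[
\sum_{\sigma\in\Sigma_{\kappa+1}}\sgn(\sigma)\,(\sigma v-\sigma z).
\]
It is supported in $D^{\kappa+1}(f_t)$, because either $z$ has distinct entries, and so belongs to this space, or the terms in $z$ cancel. Like $D^{\kappa+1}(f)$, the set $D^{\kappa+1}(f_t)$ is finite, so the cycle does not bound in it. It does bound in $D^{\kappa+1}(\mathcal F)$. Thus $H_1^\Alt\big(D^k(\mathcal F),D^k(f_t)\big)\neq0$ for $k=\kappa+1$. For $k\leq\kappa$ this group vanishes, since each $D_z(f_t)$ is contractible. So $f_t$ has unexpected homology, a contradiction. This proves the first assertion.

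If (a) and (b) hold, $F$ is now excellent by Lemma~\ref{lem:zero}. Conversely, let $F$ be excellent, so that (a) holds. If the germ of $f$ at $S'$ is $0$-stable, its unfoldings are trivial, so $f_t$ has an equivalent germ at a nearby set $S'_t$. By \eqref{eq:iso}, adding branches to a $0$-stable germ makes it unstable. So $f_t$ is $0$-stable or unstable over $f_t(S'_t)$, and this point must be the origin. Then (a) gives $S'_t=S'$, which proves (b).
\end{proof}

In two situations no extra hypothesis on the family is needed. The first is that of \cite[Corollary 6.5]{GC}. The second includes $p=n+1$, treated by Giménez Conejero and Nuño-Ballesteros in \cite[Theorem 4.3]{GCNB}.

\begin{corollary}\label{cor:houston}
Let $f$ be unstable and $\mu_I(\widetilde{f_t})$ constant. If $D^{\kappa+1}(f)=\varnothing$, or if $p-n$ divides $p$, then $F$ is excellent.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:MM} and Lemmas~\ref{lem:family} and~\ref{lem:zero}, it suffices to check (a), (b) and $D^{\kappa+1}(f_t)\subseteq S^{\kappa+1}$.

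If $D^{\kappa+1}(f)$ is empty, so is $D^{\kappa+1}(f_t)$. The tuple listing $S$ with its multiplicities has length at most $\kappa$, and it is singular because $f$ is unstable. By Lemma~\ref{lem:family}(i) the multiplicity is constant, so (a) and (b) hold.

Now let $D^{\kappa+1}(f)\neq\varnothing$ and $d_\kappa=0$. Each point of $Z_\kappa$ has distinct entries or is singular by (D2). Either way it stays in $D^\kappa(f_t)$, so Lemma~\ref{lem:family}(ii) gives $D^\kappa(f_t)=Z_\kappa\neq\varnothing$. This implies $D^{\kappa+1}(f_t)\subseteq S^{\kappa+1}$. It also implies (a), since a new preimage of $0$ could replace an entry of a point of $Z_\kappa$. Finally, every point of $Z_k$, $k\leq\kappa$, extends to a point of $Z_\kappa$ and so stays in $D^k(f_t)$. This gives (b), because $0$-stable germs have multiplicity at most $\kappa$.
\end{proof}

In general, neither (a) nor (b) follows from the hypotheses of Theorem~\ref{thm:houston}, even when $\mu_I(f)>0$.

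\begin{example}\label{ex:a}
Let $(n,p)=(5,8)$, so $\kappa=2$, and put
\[
f_t(x,y)=\big(x,\ y^3-ty^2+x_1y,\ x_2y^2+x_1^2y,\ x_3y,\ y^5-ty^4+x_4y\big),
\]
with $x\in\CC^4$ and $S=\{0\}$. Write $y_1=\xi+\eta$ and $y_2=\xi-\eta$. Three equations of $D^2(f_t)$ eliminate $x_3$, $x_4$ and $x_1=2t\xi-3\xi^2-\eta^2$. The remaining one is $2\xi x_2+x_1^2=0$, which becomes $\xi x_2'+\eta^4=0$ after a $\Sigma_2$-invariant change of the coordinate $x_2$.

At a point of $D^3(f_t)$, the last four components of $f_t$ are constant modulo $P=\prod_i(y-y_i)$. The middle two give $x_1=x_2=x_3=0$. The first gives $P=y^3-ty^2-c$ for a constant $c$. The last is congruent to $cy^2+x_4y$, so $c=x_4=0$. Thus $D^3(f_t)$ consists of the permutations of $(0,0,t)$, with $x=0$, and $D^4(f_t)=\varnothing$.

Hence $f$ is $\eqA$-finite and $\mu_I(\widetilde{f_t})=(3+1)/2=2$ for all $t$. The only instability lies over the origin, and it is not strongly contractible because $D^2$ is singular there. There is no unexpected homology, since $D^3(f_t)$ carries no non-zero alternating chain. However, $f_t(0,t)=0$. So (a) fails and $F$ is not good.
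\end{example}

\begin{example}\label{ex:b}
Let $(n,p)=(3,5)$, so $\kappa=2$. Let $f_t$ have three branches: the map
\[
(x_1,x_2,y)\longmapsto\big(x_1,\ x_2,\ y^2,\ (x_1+t)y,\ x_2y\big)
\]
and the inclusions of two generic linear $3$-spaces $L,L'\subset\CC^5$. The branches are stable and pairwise transverse, so $D^2(f_t)$ is regular.

In coordinates $u_1,\dots,u_5$ on $\CC^5$, the double points of the first branch map to the line $\{(-t,0,u_3,0,0)\}$. These lines fill a plane, which meets $L$ and $L'$ only at $0$. The whole first branch lies in $\{u_5^2=u_2^2u_3\}$, which locally meets the line $L\cap L'$ only at $0$. So $D^k(f_t)\subseteq Z_k$ for $k\geq3$.

It follows that $F$ is good, that there is no unexpected homology, and that $\mu_I(\widetilde{f_t})=\binom22=1$ for all $t$. The instability at the origin has three branches, so it is not strongly contractible. However, for $t\neq0$ there is a cross-cap over $(-t,0,0,0,0)$, and it is $0$-stable. So (b) fails and $F$ is not excellent.

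The first branch alone shows that stable germs must be excluded from Corollary~\ref{cor:houston}.
\end{example}

\section{Conclusions and open problems}

The identity \eqref{eq:sign} gives both the formula for $\mu_I$ and the positivity of its weights. The formula also explains the limits of Houston's conjecture, since $\mu_I$ only records the number of branches and the singular points of $D^k(f)$ for $k\leq\kappa$. In Example~\ref{ex:a} a point of $D^{\kappa+1}$ moves off $S^{\kappa+1}$, and in Example~\ref{ex:b} a regular point of $D^\kappa$ moves off $S^\kappa$. Neither movement changes a weight. Corollary~\ref{cor:houston} and these examples leave the following question.

\begin{oproblem}
Determine the pairs $(n,p)$ for which the hypotheses of Theorem~\ref{thm:houston} imply (a) and (b) for every unstable germ $f$.
\end{oproblem}

\end{document}
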